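# Bootstrapping the Operator Norm up to the Information Limit: Covariance Matrices and Sketching without Spectral Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat\Sigma$ be the sample covariance matrix of $n$ observations in $\mathbb R^p$ with population matrix $\Sigma$, and let $T_n=\sqrt n\|\hat\Sigma-\Sigma\|_{\rm op}$. Existing guarantees for estimating the distribution of $T_n$ from data require either summable eigenvalue decay or an effective rank $r=\operatorname{tr}(\Sigma)/\|\Sigma\|_{\rm op}$ below a small power of $n$. We determine when this distribution can be estimated at all. We construct a weighted subsampling bootstrap whose Kolmogorov error is of order $\sqrt{r/n}+n^{-1/100}$, for every $\Sigma$, every $p$, and a broad class of non-Gaussian data. We also show that no procedure has worst-case error of smaller order than $\sqrt{r/n}\wedge1$, even for Gaussian data. Thus uniformly consistent estimation is possible if and only if $r=o(n)$, and the minimax rate is $\sqrt{r/n}$ for $n^{0.98}\le r\le n$. As consequences, we obtain asymptotically exact confidence balls for $\Sigma$ and error estimates for sketched matrix products throughout the range $r=o(n)$.

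## 1. Introduction

Let $X_1,\dots,X_n\in\mathbb R^p$ be i.i.d., and put $\Sigma=\mathbb E[X_1X_1^\top]$ and $\hat\Sigma=\frac1n\sum_iX_iX_i^\top$. The order of magnitude of
$$T_n=\sqrt n\,\|\hat\Sigma-\Sigma\|_{\rm op}$$
is governed by the effective rank $r=r(\Sigma)=\operatorname{tr}(\Sigma)/\|\Sigma\|_{\rm op}$. For Gaussian data, Koltchinskii and Lounici (2017) proved that $\mathbb E\|\hat\Sigma-\Sigma\|_{\rm op}\asymp\|\Sigma\|_{\rm op}(\sqrt{r/n}\vee r/n)$. So $\hat\Sigma$ is consistent in relative error exactly when $r=o(n)$.

A numerical error bar, or a confidence region for $\Sigma$, requires the distribution of $T_n$. Lopes, Erichson and Mahoney (2023) showed that Efron's bootstrap estimates this distribution when $\lambda_j(\Sigma)\asymp j^{-2\beta}$ with $\beta>1/2$, and they applied the result to sketching algorithms. Their condition makes $r$ bounded, which leaves most of the range $r=o(n)$ untouched. The question addressed here is whether the data reveal the distribution of the error whenever the error itself is small.

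The difficulty is one of precision. When $\Sigma=I_p$, the statistic $T_n$ has order $\sqrt p$, while its fluctuations are on the Tracy–Widom scale $p^{-1/6}$. A bootstrap must locate the center more accurately than this. It must also do so without knowing whether the extreme eigenvalues behave like a bulk edge, like outliers, or like something in between.

### 1.1 Contributions

We answer the question affirmatively and show that the answer is sharp. For the bootstrap statistic $T_n^*$ of Algorithm 1, we prove
$$\mathbb E\,d_{\rm K}\big(\mathcal L(T_n),\mathcal L(T_n^*|X)\big)\ \le\ c\Big(\sqrt{r/n}+n^{-1/100}\Big).\tag{1.1}$$
There is no condition on $p$, on eigenvalue decay, or on eigengaps. A minimax lower bound shows that the term $\sqrt{r/n}$ cannot be improved by any method.

The main methodological point concerns how bootstrap weights are chosen. Classical weights match moments, which amounts to matching a certain rational function at the origin. The largest eigenvalue depends on that function near a different point, of order $\sqrt r$. We estimate this point from the data and match the function there.

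The main probabilistic tools are an estimate of the resolvent at the spectral edge (Proposition C.1) and an anti-concentration inequality (Proposition F.1). Both reach the Tracy–Widom scale and need no regularity of the spectrum of $\Sigma$.

### 1.2 Related work

Under the decay condition above, Lopes, Erichson and Mahoney (2023) obtained the rate $n^{-(\beta-1/2)/(6\beta+4)}$, up to logarithms. Lopes (2022) improved it to $n^{-(\beta-1/2)/(2\beta+4+\epsilon)}$ and asked whether a bound could be stated in terms of the effective rank. Without decay, Han, Xu and Zhou (2018) require $p\ll n^{1/9}$, and Giessing (2023) requires $r\ll n^{1/6}$.

The universal bootstrap of Zhang, Jiang and Yao (2024) allows $p\gtrsim n$. It simulates from a specified covariance matrix, so it calibrates tests but does not estimate the law of $T_n$ when $\Sigma$ is unknown. El Karoui and Purdom (2019), Dette and Rohde (2024), Ding, Hu and Xie (2026) and Xie (2026) study resampling for the eigenvalues of $\hat\Sigma$ itself when $p\asymp n$. Sharp first-order bounds and formulas for $T_n$ in terms of $\Sigma$ appear in Han (2022), Bandeira et al. (2024) and Stojnic (2026).

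Our proofs draw on several established ideas.

- Locating a spectral edge at a critical point of an inverse Stieltjes transform goes back to Silverstein and Choi (1995).
- The moving barrier in Appendix C comes from Batson, Spielman and Srivastava (2012), as adapted to covariance matrices by Srivastava and Vershynin (2013) and Chafaï and Tikhomirov (2018). It is a discrete form of the method of characteristics (von Soosten and Warzel, 2019; Adhikari and Huang, 2020). We track three resolvent traces in order to approach the edge without the regularity assumed in Knowles and Yin (2017).
- Our smoothing of the top eigenvalue is related to the regularizer of Allen-Zhu, Liao and Orecchia (2015).
- Appendix F is a discrete version of density estimation by Gaussian integration by parts (cf. Nourdin and Viens, 2009).
- Appendix G uses Lindeberg replacement, as in Pillai and Yin (2014), applied to the weights.
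- Third-moment matching is due to Liu (1988) and Mammen (1993); see also Deng and Zhang (2020). The variance bound for subsampling follows Hoeffding (1963) and Politis and Romano (1994).

**Outline.** Section 2 gives the method and the main results. Sections 3 and 4 treat covariance inference and sketching. The proofs are in the appendices.

**Notation and conventions.** The eigenvalues of a symmetric matrix are $\lambda_1\ge\lambda_2\ge\cdots$. We write $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_a$ for the $L_a$ norm of a random variable, and $d_{\rm K}$ for the Kolmogorov metric. The letter $c$ denotes positive constants that depend only on those in Assumption 2.1. The symbols $C$, $O(\cdot)$ and $\asymp$ involve absolute constants in the appendices.

## 2. Main results

**Assumption 2.1 (Data-generating model).** We have $X_i=A^\top Z_i$, where $A\in\mathbb R^{d\times p}$ is deterministic and nonzero, and $Z_1,\dots,Z_n\in\mathbb R^d$ are i.i.d. with $\mathbb E[Z_1Z_1^\top]=I_d$. There are positive constants $c_0,c_2,c_3,\dots$ such that, for every symmetric $Q$ and every integer $a\ge2$,
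$$\operatorname{var}(Z_1^\top QZ_1)\ge c_0\|Q\|_F^2,\qquad \|Z_1^\top QZ_1-\operatorname{tr}Q\|_a\le c_a\|Q\|_F .$$

**Remarks.** The assumption holds if $Z_1$ has independent standardized entries with bounded moments of every order and $\mathbb E Z_{1j}^4\ge\kappa>1$. Indeed, the variance then equals $2\sum_{i\ne j}Q_{ij}^2+\sum_j(\mathbb EZ_{1j}^4-1)Q_{jj}^2$, and the moment bound is Lemma B.26 of Bai and Silverstein (2010). So the model of Lopes, Erichson and Mahoney is included, with its condition on the singular values of $A$ removed.

We now define the weights. Let $K$ be a sufficiently large absolute constant. Take $q\ge0$ and integers $N,k$ with $Kq^2\le N\le n/2$ and $N/5\le k\le4N/5$. Let $y\in\mathbb R^N$ have its first $k$ entries equal to $\sqrt{(N-k)/k}$ and the others equal to $-\sqrt{k/(N-k)}$. Put
$$v_i=\frac1{1-q/\sqrt n}\Big(\frac qN+\sqrt{1-\frac{q^2}N}\,\frac{y_i}{\sqrt N}\Big),\qquad w_i(N,k,q)=\frac{v_i}{1+qv_i}.\tag{2.1}$$
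With $f_\circ(m)=m/(1-m/\sqrt n)$ and $v_\circ=1/(\sqrt n-q)$, these numbers satisfy
$$\sum_iv_i=f_\circ(q),\qquad \sum_iv_i^2=nv_\circ^2.\tag{2.2}$$

**Algorithm 1 (Calibrated bootstrap).** Let $n\ge4$ and $n'=\lfloor n/2\rfloor$.

1. Among the integers $0\le q\le\sqrt{n'/K}$, let $\hat q$ be the smallest minimizer of
$$\lambda_1\Big(\sum_{i\le n'}w_i(n',\lceil n'/5\rceil,q)\,X_iX_i^\top\Big).$$
2. Set $q=\hat q$ and $N=n'\wedge\lceil Kq^2\vee n^{0.98}\rceil$. Choose $k$ to minimize $|\sum_iv_i^3-nv_\circ^3|$.
3. Draw $X_1^*,\dots,X_N^*$ without replacement from $X_{n'+1},\dots,X_n$, and form
$$M^*=\sum_{i\le N}w_i(N,k,q)\,X_i^*X_i^{*\top}.$$
Return $T_n^*=\|M^*\|_{\rm op}$ if $q\le n^{0.26}$, and $T_n^*=\lambda_1(M^*)$ otherwise.

Only Step 3 is repeated to generate bootstrap samples.

**Theorem 2.1.** *Suppose that Assumption 2.1 holds. For every $x\ge1$, the event*
$$d_{\rm K}\big(\mathcal L(T_n),\mathcal L(T_n^*|X)\big)\ \le\ c\sqrt x\,\Big(\sqrt{r(\Sigma)/n}+n^{-1/100}\Big)$$
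*has probability at least $1-3e^{-x}-c/n$. In particular, (1.1) holds.*

**Theorem 2.2.** *Let $F_\Sigma$ be the distribution function of $T_n$ when $X_i\sim N(0,\Sigma)$. There is an absolute constant $C$ such that, for all $n\ge2$ and $\bar r\ge1$,*
$$\inf_{\hat F}\ \sup_{p}\ \sup_{r(\Sigma)\le\bar r}\ \mathbb E\sup_t|\hat F(t)-F_\Sigma(t)|\ \ge\ \frac1C\Big(\sqrt{\bar r/n}\wedge1\Big),$$
*where the infimum is over all estimators based on $X_1,\dots,X_n$.*

Together, the theorems show that **the law of $T_n$ can be estimated uniformly consistently over $\{r(\Sigma)\le r_n\}$ if and only if $r_n=o(n)$**. They also identify the minimax rate as $\sqrt{r_n/n}$ when $n^{0.98}\le r_n\le n$.

For example, let $\lambda_j(\Sigma)\asymp j^{-2\beta}$. Algorithm 1 is consistent for $0\le\beta<1/2$ when $p=o(n^{1/(1-2\beta)})$, and for $\beta=1/2$ when $\log p=o(n)$. In particular, it is consistent for $\Sigma=I_p$ whenever $p=o(n)$.

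**Remarks.** Here is an informal explanation of the algorithm. The weights in a matrix $b\Sigma+\sum_iw_iX_iX_i^\top$ influence its largest eigenvalue through the function
$$f(m)=b+\sum_i\frac{w_i}{1-w_im}.$$
The matrix $\sqrt n(\hat\Sigma-\Sigma)$ has $b=-\sqrt n$ and $f=f_\circ$. An observable matrix must have $b=0$, and then $f$ cannot equal $f_\circ$. However, only the behavior of $f$ near one point $q_\circ\asymp\sqrt r$ matters.

Step 2 matches $f$, $f'$ and $f''$ to those of $f_\circ$ at $q$. Step 1 finds the right $q$ by using weights for which $f$ lies above $f_\circ$ and touches it only at $q$. The largest eigenvalue is then smallest when $q\approx q_\circ$. After calibration, about $r\vee n^{0.98}$ observations suffice to imitate one draw of $T_n$. The term $\sqrt{r/n}$ is the sampling error from having about $n/r$ independent draws. When $r$ is large, $T_n$ is attained at the upper end of the spectrum, which explains the two cases in Step 3.

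The numerical exponents and the constant $K$ have not been optimized, and we make no claim about performance at moderate sample sizes. Under fast eigenvalue decay, the rates of Lopes (2022) for Efron's bootstrap are better than $n^{-1/100}$.

## 3. Application to inference on covariance matrices

Let $\hat t_{1-\alpha}$ be the $(1-\alpha)$-quantile of $\mathcal L(T_n^*|X)$, and let $\varepsilon_n=1\wedge(\sqrt{r/n}+n^{-1/100})$.

**Corollary 3.1.** *Under Assumption 2.1,*
$$\sup_{0<\alpha<1}\Big|\mathbb P\big(\|\hat\Sigma-\Sigma\|_{\rm op}\le\hat t_{1-\alpha}/\sqrt n\big)-(1-\alpha)\Big|\ \le\ c\,\varepsilon_n\sqrt{\log(e/\varepsilon_n)}.$$

So the operator-norm ball of radius $\hat t_{1-\alpha}/\sqrt n$ around $\hat\Sigma$ has asymptotically exact coverage whenever $r=o(n)$. By Weyl's inequality, the intervals $[\lambda_j(\hat\Sigma)\pm\hat t_{1-\alpha}/\sqrt n]$ then cover all population eigenvalues simultaneously with probability at least $1-\alpha-o(1)$, whatever their multiplicities.

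## 4. Application to randomized numerical linear algebra

Let $S\in\mathbb R^{n\times d}$ have rows $Z_i^\top/\sqrt n$, and let $\tilde A=SA$ be a sketch of $A$. Then $\tilde A^\top\tilde A-A^\top A=\hat\Sigma-\Sigma$, and $r$ is the stable rank $\|A\|_F^2/\|A\|_{\rm op}^2$. Algorithm 1 uses only the rows of $\tilde A$.

For Gaussian sketches, Theorems 2.1 and 2.2 therefore show that the error distribution can be recovered from the sketch, uniformly over $A$, exactly when the sketch size dominates the stable rank. This is also the condition under which the sketch is accurate. Row sampling does not satisfy Assumption 2.1 with dimension-free constants and is not covered.

# SUPPLEMENTARY MATERIAL

## A. Outline for the proof of Theorem 2.1

### A.1 Conventions

Let $A=UDV^\top$ be a thin singular value decomposition with $D$ invertible. The vectors $z_i=U^\top Z_i$ satisfy Assumption 2.1 with the same constants. We only compare largest eigenvalues with positive levels, so the kernel of $\Sigma$ plays no role. The algorithm is also scale equivariant. Hence we may assume that
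$$X_i=\Sigma^{1/2}z_i,\qquad \Sigma\text{ is diagonal and invertible},\qquad\|\Sigma\|_{\rm op}=1 .$$

We choose a small absolute constant $\epsilon_0$, then $K$ large, then an absolute constant $\epsilon_1$ small. We may assume that $r\le\epsilon_1n$ and that $n$ is large, since otherwise the theorem holds by enlarging $c$.

Let $L=n^\epsilon$. We write $a\lessapprox b$ if $a\le L^Cb$ for large $n$, where $C$ is absolute and does not depend on $\epsilon$. Finitely many such exponents occur, and we take $\epsilon$ so small that every factor $L^C$ is at most $n^{0.001}$.

An event holds *with overwhelming probability* (w.o.p.) if, for each $a$, it fails with probability at most a constant times $n^{-a}$, uniformly in the deterministic parameters. Probabilities of this size are called *negligible*. For a symmetric $Q$ independent of $z_i$, Markov's inequality gives
$$|z_i^\top Qz_i-\operatorname{tr}Q|\le L\|Q\|_F\quad\text{w.o.p.}\tag{A.1}$$

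### A.2 Weighted models

A *model* is a random matrix $W=bI+\sum_{i\le J}w_iz_iz_i^\top$ with deterministic coefficients. Its associated function is $f(m)=b+\sum_iw_i/(1-w_im)$. For $t>0$,
$$\lambda_1(\Sigma^{1/2}W\Sigma^{1/2})\le t\iff\lambda_1(W-t\Sigma^{-1})\le0.\tag{A.2}$$
The *target* model $W_\circ=n^{-1/2}\sum_{i\le n}z_iz_i^\top-\sqrt nI$ corresponds to $\sqrt n(\hat\Sigma-\Sigma)$ and has function $f_\circ$.

Put $\bar w=\max_i|w_i|$ and $\bar m=2r/t+3\sqrt r$. We call $(W,t)$ *admissible* if
$$J\le2n,\qquad\tfrac12\le\textstyle\sum_iw_i^2\le2,\qquad\bar w\le4n^{-0.49},\qquad\bar w\bar m\le\epsilon_0 .$$
These conditions imply $\bar m\le\sqrt n$. For $t\ge\sqrt r/2$ we have $\bar m\le7\sqrt r$, so $(\pm W_\circ,t)$ is admissible.

### A.3 Decomposition into two terms

Let $X'=(X_1,\dots,X_{n'})$. The distance in Theorem 2.1 is at most $\mathbf I_n+\mathbf{II}_n$, where
$$\mathbf I_n=d_{\rm K}\big(\mathcal L(T_n),\mathcal L(T_n^*|X')\big),\qquad\mathbf{II}_n=d_{\rm K}\big(\mathcal L(T_n^*|X'),\mathcal L(T_n^*|X)\big).$$
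Given $X'$, the weights are fixed and $X_1^*,\dots,X_N^*$ are i.i.d. from the population. So $\mathbf I_n$ compares two models.

Appendices B and C describe the upper edge of any admissible model. Appendix D analyzes $\hat q$. Appendices E, F and G bound $\mathbf I_n$, and Appendix H bounds $\mathbf{II}_n$.

## B. The deterministic edge

For $m>0$, let $\omega(m)>-t$ solve $\operatorname{tr}(\omega+t\Sigma^{-1})^{-1}=m$. Put $p_j(m)=\operatorname{tr}(\omega(m)+t\Sigma^{-1})^{-j}$. Each $p_j$ increases from $0$ to $\infty$, and
$$\omega'=-1/p_2,\qquad\omega''=2p_3/p_2^3 .$$
Let $\mathcal M=\{m>0:p_2(m)\le4\}$ and $\Gamma=\omega+f$.

**Lemma B.1.** *Let $(W,t)$ be admissible.*

*(a) We have $\mathcal M\subset(0,\bar m]$. On $\mathcal M$, we have $\frac13\le f'\le3$ and $\Gamma''\ge p_3/p_2^3\ge1/(4\bar m)$. The function $\Gamma$ has a unique minimizer $m_*(t)$ on $\mathcal M$, and it is interior.*

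*(b) If $t\ge\sqrt r/2$, then $\mathsf e(t)=\Gamma(m_*(t))$ satisfies $-C\le\mathsf e'(t)\le-1$.*

*Proof.* Write $\lambda_j=\lambda_j(\Sigma)$, so that $m=\sum_j\lambda_j/(t+\omega\lambda_j)$. If $\lambda_j\le1/2$, then $t+\omega\lambda_j\ge t/2$. There are at most $2r$ other indices. Cauchy–Schwarz gives $m\le2r/t+\sqrt{2rp_2}$, which is at most $\bar m$ on $\mathcal M$.

Admissibility now gives $\frac13\le f'\le3$ and $|f''|\le7\bar w$. Since $p_2^2\le mp_3$, we have $p_3/p_2^3\ge1/(4\bar m)\ge7\bar w$, which proves the bound on $\Gamma''$. The derivative $\Gamma'=f'-1/p_2$ is negative near $0$ and positive where $p_2=4$. This proves (a).

By the envelope theorem,
$$-\mathsf e'(t)=\frac1{p_2}\sum_j\frac{\lambda_j}{(t+\omega\lambda_j)^2},$$
evaluated at $m_*$. The same splitting shows that the sum lies between $p_2$ and $4r/t^2+2p_2$. Finally, $p_2(m_*)=1/f'(m_*)\ge1/3$. ∎

For the target model, we write $\Gamma_\circ$, $m_\circ(t)$ and $\mathsf e_\circ(t)$.

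**Lemma B.2.** *There is $t_\circ\in[\sqrt r,4\sqrt r]$ with $\mathsf e_\circ(t_\circ)=0$. The number $q_\circ=m_\circ(t_\circ)$ lies in $[\sqrt r/4,7\sqrt r]$.*

*Proof.* Suppose $\mathsf e_\circ(t)\le0$, and put $m=m_\circ(t)$. Then $-t<\omega(m)\le-f_\circ(m)\le-m$, so $t>m\ge r/t$. Hence $\mathsf e_\circ(\sqrt r)>0$.

At $t=4\sqrt r$, the value $\omega=-2\sqrt r$ gives $m\le\sqrt r/2$, $p_2\le1/4$ and $\Gamma_\circ(m)<0$. So $t_\circ$ exists, and $r/t_\circ\le q_\circ\le\bar m$. ∎

## C. The resolvent at the edge

For symmetric $H$ and $\eta>0$, define the *soft edge* $\Lambda_\eta(H)$ as the unique $\zeta>\lambda_1(H)$ with $\operatorname{tr}(\zeta-H)^{-2}=\eta^{-2}$.

**Proposition C.1.** *Let $(W,t)$ be admissible and $H=W-t\Sigma^{-1}$. With overwhelming probability, $|\lambda_1(H)-\mathsf e(t)|\lessapprox1$, and for every $\eta\le n^{-1/6}$,*
$$\Lambda_\eta(H)-\lambda_1(H)\lessapprox\eta,\qquad\big|\operatorname{tr}(\Lambda_\eta(H)-H)^{-1}-m_*(t)\big|\lessapprox1/\eta .$$

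*Proof.* We may take $b=0$. Put $\ell=L^{10}$.

**Step 1: the starting point.** As $m$ goes from $0$ to $m_*$, the quantity $1-p_2f'$ goes from $1$ to $0$, while $p_3$ increases from $0$. So there is $m_0\in(0,m_*)$ such that, with $\chi=p_2(m_0)$ and $\sigma=p_3(m_0)^{1/3}$,
$$h:=1-\chi f'(m_0)=\ell\sigma^2 .$$
We have $\sigma^2\le\chi$ and $\chi^2\le\bar m\sigma^3$. Either $h\le1/2$ and $\chi\ge1/6$, or $h>1/2$ and $\chi\ge\sigma^2\ge1/(2\ell)$. In both cases,
$$\chi\ge\frac1{2\ell},\qquad\frac{n^{-1/6}}C\le\sigma\le1,\qquad\frac{\sigma^2}\chi\le2h,\qquad\frac{\bar w}h\le Cn^{-0.15}.\tag{C.1}$$
Also $|\Gamma'(m_0)|=h/\chi\lessapprox\sigma^2$, and $\Gamma''\ge\sigma^3/64$ on $[m_0,m_*]$. Therefore
$$m_*-m_0\lessapprox1/\sigma,\qquad0\le\Gamma(m_0)-\mathsf e(t)\lessapprox1.\tag{C.2}$$

**Step 2: the moving barrier.** Define
$$H_k=\sum_{i\le k}w_iz_iz_i^\top-t\Sigma^{-1},\qquad R_k=(\zeta_k-H_k)^{-1},$$
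$$\zeta_0=\omega(m_0),\qquad\zeta_{k+1}=\zeta_k+\frac{w_{k+1}}{1-w_{k+1}\operatorname{tr}R_k}.$$
We compare with the deterministic quantities
$$h_k=1-\chi\sum_{i\le k}\frac{w_i^2}{(1-w_im_0)^2},\qquad\pi_k=h_k^{-1/2},\qquad\rho_k=\frac\sigma{h_k}.$$
The sequence $h_k$ decreases from $1$ to $h_J=h$. We have
$$\sum_{i<k}w_{i+1}^2h_i^{-a}\le\begin{cases}Ch_k^{1-a},&a\in\{3/2,2\},\\ C\log n,&0\le a\le1.\end{cases}\tag{C.3}$$
If $h\le1/2$, this follows by comparison with an integral, because $h_i-h_{i+1}\ge w_{i+1}^2/8$. If $h>1/2$, it is immediate.

Write $P_j=\operatorname{tr}R_k^j$. We claim that w.o.p., for all $k\le J$, the matrix $R_k$ is positive definite and
$$|P_1-m_0|\le L^3\pi_k,\qquad\Big|\frac\chi{P_2}-h_k\Big|\le\frac{h_k}2,\qquad\Big|\log\frac{P_3}{P_2^3}-\log\frac{\sigma^3}{\chi^3}\Big|\le1.\tag{C.4}$$
At $k=0$, all three left sides vanish.

**Step 3: one update.** Suppose the claim holds at step $k$, and drop the index from $R,\pi,\rho$. Then
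$$P_2\asymp\chi/h_k\le C\pi^2,\qquad P_3\asymp\rho^3,\qquad\|R\|_{\rm op}\le C\rho,\qquad\rho^2\le CP_2,$$
and $\|R^j\|_F\le C\rho^j$ for $2\le j\le5$. Write $w=w_{k+1}$, $z=z_{k+1}$ and $v=w/(1-wP_1)$, so that $|v|\asymp|w|$. Put $\Delta_j=z^\top R^jz-P_j$. By (A.1), we may work on the event that $|\Delta_j|\le L\|R^j\|_F$ for $j\le5$.

Let $R_v=(R^{-1}+v)^{-1}$ and $Q_j=z^\top R_v^jz$. Since $|v|\rho=o(1)$,
$$\operatorname{tr}R_v^j=P_j-jvP_{j+1}+O(v^2P_{j+2}),\qquad Q_j=P_j+\Delta_j+O(L|v|P_{j+1}).$$
The Sherman–Morrison formula gives $R_{k+1}=R_v+\theta R_vzz^\top R_v$, where
$$\theta=\frac w{1-wQ_1}=\frac v{1-v(Q_1-P_1)}=v+O\big(Lv^2\sqrt{P_2}\big).$$
This matrix is positive definite, because $1-wQ_1=(1-wP_1)(1-v(Q_1-P_1))>0$. The updated traces are
$$P_1^+=\operatorname{tr}R_v+\theta Q_2,\qquad P_2^+=\operatorname{tr}R_v^2+2\theta Q_3+\theta^2Q_2^2,$$
$$P_3^+=\operatorname{tr}R_v^3+3\theta Q_4+3\theta^2Q_2Q_3+\theta^3Q_2^3 .$$
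Substituting the expansions, and using $|Q_2-P_2|\le CL\rho^2$, we obtain
$$P_1^+-P_1=v\Delta_2+O(L^2v^2\pi^3),\tag{C.5}$$
$$\frac{P_2^+}{P_2}-1=\frac{2v\Delta_3}{P_2}+v^2P_2+O\big(L^3v^2(\rho^2+|v|\pi^3)\big),$$
$$\frac{P_3^+}{P_3}-1=\frac{3v\Delta_4}{P_3}+3v^2P_2\Big(1+\frac{\Delta_3}{P_3}\Big)+O(|v|^3\bar m)+O\big(L^3v^2(\rho\pi+|v|\pi^3)\big).$$
In the last line we used $|\theta^3Q_2^3|\le C|v|^3(P_2^3+L^3\rho^6)$ and $P_2^3/P_3\le e\chi^3/\sigma^3\le C\bar m$.

The last two right sides are $o(1)$, and their squares are absorbed by their respective error terms. Moreover, (C.4) gives $\chi v^2=h_k-h_{k+1}+O(L^3|w|^3\pi)$. Hence the increment of $\chi/P_2-h_k$ is
$$-\frac{2\chi v\Delta_3}{P_2^2}+O\big(L^3w^2(\sigma^2/h_k+\bar w\pi)\big).\tag{C.6}$$
In the increment of $\log(P_3/P_2^3)$, the terms $3v^2P_2$ cancel, leaving
$$\frac{3v\Delta_4}{P_3}+\frac{3v^2P_2\Delta_3}{P_3}-\frac{6v\Delta_3}{P_2}+O(|w|^3\bar m)+O\big(L^3w^2(\rho\pi+\bar w\pi^3)\big).\tag{C.7}$$

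**Step 4: summation.** Stop the process at the first index where the claim fails. The terms in (C.5)–(C.7) that are linear in the $\Delta_j$ are then martingale differences. Up to constants depending on $a$ and on Assumption 2.1, their $L_a$ norms are bounded respectively by
$$|w|\pi^2,\qquad|w|\rho h,\qquad|w|\rho+w^2\pi^2 .$$
The middle bound uses $\chi\rho^3/P_2^2\asymp\rho\sigma^2/\chi$ and (C.1).

Burkholder's inequality states that martingale differences satisfy $\|\sum_id_i\|_a\le C_a(\sum_i\|d_i\|_a^2)^{1/2}$ for $a\ge2$. Combine this with (C.3), Markov's inequality and a union bound over $k$. With overwhelming probability, the three martingales at every time $k$ are bounded by
$$CL\pi_k,\qquad CLh\,\ell^{-1/2},\qquad CL(\ell^{-1/2}+\bar w\pi_J).$$
By (C.3), the accumulated remainders are bounded by
$$CL^2\pi_k,\qquad CL^3(\sigma^2+\bar w)\log n,\qquad C\epsilon_0+CL^3(\ell^{-1/2}+\bar w\pi_J).$$
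The three totals are $o(L^3\pi_k)$, $o(h)$ and $C\epsilon_0+o(1)$. For small $\epsilon_0$, the claim therefore also holds at the stopping index. So w.o.p. it never fails.

**Step 5: conclusion.** Now take $k=J$. By (C.3) and (C.4), we have $\zeta_J=\Gamma(m_0)+O(L^3\log n)$. The gap $g=\zeta_J-\lambda_1(H)$ satisfies $P_3\le P_2/g$. Hence
$$g\le\frac{P_2}{P_3}\le\frac{C\chi h^2}{\sigma^3}\lessapprox1,\qquad g^2P_2\le\frac{P_2^3}{P_3^2}\le\frac{Ch^3}{\sigma^6}\lessapprox1 .$$
Together with (C.2), this proves the first assertion.

We also have $|P_1-m_*|\lessapprox n^{1/6}$ and $P_2\le C/h\le n^{1/3}$. So for $\eta\le n^{-1/6}$, the number $g'=\Lambda_\eta(H)-\lambda_1(H)$ satisfies $\eta\le g'\le g$. For every $j$,
$$\frac{\zeta_J-\lambda_j(H)}{\Lambda_\eta(H)-\lambda_j(H)}\le\frac g{g'}.$$
It follows that $\eta^{-2}\le(g/g')^2P_2$, which gives $g'\lessapprox\eta$. It also follows that
$$0\le\operatorname{tr}(\Lambda_\eta(H)-H)^{-1}-P_1\le g^2P_2/g'\lessapprox1/\eta .\qquad∎$$

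## D. Accuracy of the calibration

We first record some properties of (2.1), valid for large $K$. Since $|y_i|\le2$, we have $|v_i|\le3/\sqrt N$ and $|w_i|\le4/\sqrt N$. Also $1\le nv_\circ^2\le2$ and $\sum_iw_i^2=1+O(K^{-1/2})$. Moreover,
$$\sqrt N\sum_iv_i^3=\frac{1-2k/N}{\sqrt{(k/N)(1-k/N)}}+O(K^{-1/2}).\tag{D.1}$$
As $k$ varies, the left side moves in steps of size $O(1/N)$ from about $3/2$ to about $-3/2$. The number $\sqrt N\,nv_\circ^3$ lies in $[0,1]$. So the choice of $k$ in Step 2 gives
$$\Big|\sum_iv_i^3-nv_\circ^3\Big|\le CN^{-3/2}.\tag{D.2}$$
We will also use the identity
$$\frac{w_i}{1-w_im}=\frac{v_i}{1-v_i(m-q)}=v_i+v_i^2(m-q)+\frac{v_i^3(m-q)^2}{1-v_i(m-q)}.\tag{D.3}$$

Fix a power $\bar L$ of $L$ such that the first bound in Proposition C.1 reads $|\lambda_1(H)-\mathsf e(t)|\le\bar L/2$. Put $t_+=t_\circ+\bar L$ and $\mathcal T=\{t\ge\sqrt r/2:|t-t_\circ|\le\bar L\}$.

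**Proposition D.1.** *With overwhelming probability, $\sup_{t\in\mathcal T}|\hat q-m_\circ(t)|\lessapprox n^{1/4}$.*

*Proof.* Let $W_q$, $f_q$ and $\mathsf e_q$ refer to the model in Step 1 with parameter $q$. It is admissible for $t\ge\sqrt r/2$, because $r\le\epsilon_1n$. By (2.2) and (D.3),
$$f_q(m)-f_\circ(m)=(m-q)^2\Big(\sum_i\frac{v_i^3}{1-v_i(m-q)}-\frac{nv_\circ^3}{1-v_\circ(m-q)}\Big).$$
By (D.1), for $m\in\mathcal M$ the bracket equals
$$n^{-1/2}\big(\tfrac32\sqrt2-1+O(\epsilon_0+K^{-1/2}+n^{-1})\big).$$
So it lies in $[n^{-1/2},2n^{-1/2}]$. Lemma B.1(a) now gives
$$\mathsf e_q(t)-\mathsf e_\circ(t)\ \ge\ \inf_m\Big\{\frac{(m-m_\circ(t))^2}{8\bar m}+\frac{(m-q)^2}{\sqrt n}\Big\}\ \ge\ \frac{(q-m_\circ(t))^2}{C\sqrt n}.\tag{D.4}$$

The integer $q_1=\lceil q_\circ\rceil$ belongs to the search range. Evaluating at $m=q_\circ$ shows that $\mathsf e_{q_1}(t_\circ)\le2/\sqrt n$. By Proposition C.1, w.o.p. $\lambda_1(W_{q_1}-t_\circ\Sigma^{-1})\le\bar L$. Since $\Sigma^{-1}\succeq I$, this implies $\lambda_1(W_{q_1}-t_+\Sigma^{-1})\le0$.

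By (A.2) and the definition of $\hat q$, the last inequality also holds with $\hat q$ in place of $q_1$. Proposition C.1, with a union bound over $q$, then gives $\mathsf e_{\hat q}(t_+)\le\bar L$. Lemma B.1(b) yields $\mathsf e_{\hat q}(t)-\mathsf e_\circ(t)\le C\bar L$ on $\mathcal T$, and (D.4) completes the proof. ∎

## E. Adding one observation

### E.1 Balanced models

In Appendices E–G, we fix a value $q$ of $\hat q$ that satisfies the bound in Proposition D.1. This determines $N\ge n^{0.98}$ and $\mathbf v=(v_1,\dots,v_N)$. Put
$$\delta=n^{0.26},\qquad\eta_0=n^{-1/6},\qquad\eta_1=n^{-0.18}.$$
Define $t_-=t_\circ-\bar L$ if $r>n^{0.1}$, and $t_-=n^{-0.1}$ otherwise. We use a set of signs $\mathcal S$ and a set of levels $\mathcal I$, according to two cases.

- *Low case:* $q\le\delta$. Then $\sqrt r\le8\delta$. Set $\mathcal S=\{+1,-1\}$ and $\mathcal I=[t_-,\infty)$.
- *High case:* $q>\delta$. Then $q/2\le q_\circ\le2q$. Set $\mathcal S=\{+1\}$ and $\mathcal I=[t_-,t_+]=\mathcal T$.

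For a list $\mathbf u=(u_1,\dots,u_J)$, define
$$\xi_i(u)=\frac u{1+qu}z_iz_i^\top-uI,\qquad W(\mathbf u)=f_\circ(q)I+\sum_{i\le J}\xi_i(u_i),$$
and let $H_s(\mathbf u)=sW(\mathbf u)-t\Sigma^{-1}$. By (2.2), $W(\mathbf v)$ is the bootstrap model. If $\mathbf v_\circ$ consists of $n$ copies of $v_\circ$, then $W(\mathbf v_\circ)=W_\circ$.

Call $\mathbf u$ *balanced* if
$$J\le2n,\qquad\max_i|u_i|\le3/\sqrt N,\qquad\Big|\sum_iu_i^2-nv_\circ^2\Big|\le L^2/\sqrt N .$$

**Lemma E.1.** *Let $\mathbf u$ be balanced, $s\in\mathcal S$, $t\in\mathcal I$ and $\eta\in\{\eta_0,\eta_1\}$. With overwhelming probability, $H=H_s(\mathbf u)$ satisfies*
$$\Lambda_\eta(H)-\lambda_1(H)\lessapprox\eta,\qquad\big|\operatorname{tr}(\Lambda_\eta(H)-H)^{-1}-sq\big|\lessapprox\delta.\tag{E.1}$$

*Proof.* By Proposition C.1, it suffices to check admissibility and the bound $|m_*-sq|\le C\delta$. The weights satisfy $\bar w\le4/\sqrt N$, and their squares sum to $1+O(K^{-1/2})+o(1)$.

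In the low case, $\bar m\le C\delta$ on $\mathcal I$. This gives both requirements.

In the high case, $\bar m\le28q_\circ\le56\sqrt{N/K}$, which gives admissibility. Since $|m_\circ(t)-q|\le\delta$, identity (D.3) and balance give
$$|\Gamma'(m_\circ(t))|=\big|f'(m_\circ(t))-f_\circ'(m_\circ(t))\big|\le C\delta/\sqrt N .$$
Lemma B.1(a) then yields $|m_*-m_\circ(t)|\le C\bar m\delta/\sqrt N\le C\delta$. ∎

### E.2 Derivatives of the soft edge

With $R=(\Lambda_\eta(H)-H)^{-1}$, define $D_\eta(H)=R^3/\operatorname{tr}R^3$. This matrix is positive definite, with trace $1$ and Frobenius norm at most $1$. Under (E.1), we have $\|R\|_{\rm op}\gtrapprox1/\eta$. Consequently,
$$\operatorname{tr}R^3\gtrapprox\eta^{-3},\qquad\lambda_1(D_\eta(H))\ge\eta^2\|R\|_{\rm op}^2\gtrapprox1.\tag{E.2}$$

**Lemma E.2.** *Let $H$ satisfy (E.1). Suppose that $|z^\top R^jz-\operatorname{tr}R^j|\le L\|R^j\|_F$ for $j\le3$, and let $\xi(v)=\frac v{1+qv}zz^\top-vI$. Then $g(v)=\Lambda_\eta(H+s\xi(v))$ is smooth on $|v|\le3/\sqrt N$. On that interval,*
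$$g'(0)=s\big(z^\top D_\eta(H)z-1\big),\qquad|g^{(j)}(v)|\lessapprox\delta^{j-1}\quad(1\le j\le4),$$
$$\|D_\eta(H+s\xi(v))-D_\eta(H)\|_F\lessapprox|v|/\eta .$$

*Proof.* The substitution $(q,v)\mapsto(-q,-v)$ turns $\xi$ into $-\xi$, so we may take $s=1$. Write $P_j=\operatorname{tr}R^j$.

For complex $|u|\le\eta/10$, put $R_u=R(1+uR)^{-1}$ and $Q_j=z^\top R_u^jz$. Since $\|R\|_{\rm op}\le1/\eta\le\delta$, we have
$$|Q_1-q|\lessapprox\delta,\qquad|Q_2|\le4LP_2,\qquad|Q_3|\le4LP_3,$$
and $\operatorname{tr}R_u^2-P_2=-2uP_3(1+\vartheta)$ with $|\vartheta|\le1/2$.

Let $\varrho=L^{-C}/\delta$ for a sufficiently large absolute $C$. For complex $|v|\le\varrho$, the number $\theta=v/(1-v(Q_1-q))$ satisfies $|\theta|\le2|v|$. By (E.2),
$$|2\theta Q_3+\theta^2Q_2^2|\le17L|v|P_3 .$$
Rouché's theorem shows that the equation
$$\operatorname{tr}R_u^2+2\theta Q_3+\theta^2Q_2^2=P_2$$
has exactly one root $u(v)$ in $|u|\le\eta/10$. This root is simple, analytic in $v$, real for real $v$, and bounded by $17L|v|$.

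For real $|v|\le3/\sqrt N$, the Sherman–Morrison formula shows that $\Lambda_\eta(H)+u(v)-v-H-\xi(v)$ is positive definite, with inverse
$$R^+=R_u+\theta R_uzz^\top R_u .$$
The equation for $u$ says that $\operatorname{tr}(R^+)^2=\eta^{-2}$. Hence $g(v)=g(0)+u(v)-v$. Differentiation gives $u'(0)=z^\top R^3z/P_3$. Since $3/\sqrt N\le\varrho/2$, Cauchy's estimates give the derivative bounds.

Finally, $\|R^+-R\|_F\lessapprox|v|\eta^{-2}$. Both $R$ and $R^+$ have Frobenius norm $1/\eta$. So $\|(R^+)^3-R^3\|_F$ and $|\operatorname{tr}(R^+)^3-P_3|$ are $\lessapprox|v|\eta^{-4}$. Dividing by $P_3$ and using (E.2) proves the last assertion. ∎

Suppose that $\phi$ has four bounded derivatives. Since $1/\eta_1\le\delta$, the chain rule gives
$$\Big|\frac{d^j}{dv^j}\phi\Big(\frac{g(v)-x}{\eta_1}\Big)\Big|\lessapprox\frac{\delta^{j-1}}{\eta_1},\qquad1\le j\le4,\tag{E.3}$$
uniformly in $x$. The same bound holds for a product of two such functions.

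## F. Anti-concentration

**Proposition F.1.** *For $s\in\mathcal S$ and $t\in\mathcal I$,*
$$\sup_x\mathbb P\big(|\Lambda_{\eta_1}(H_s(\mathbf v_\circ))-x|\le\eta_1\big)\lessapprox\eta_1/\eta_0=n^{-1/75}.$$

*Proof.* Let $H$ be the matrix $H_s$ for the list of $n+1$ copies of $v_\circ$. Superscripts will indicate omitted summands. Thus $H^i$ has the law of $H_s(\mathbf v_\circ)$, and Lemma E.1 applies to $H^i$ and $H^{ij}$.

Let $\mathcal C$ be the covariance operator of $z_1z_1^\top$, acting on symmetric matrices. By Assumption 2.1, $\mathcal C^{-1}$ has norm at most $1/c_0$. Put
$$B_i=\mathcal C^{-1}D_{\eta_0}(H^i),\qquad Y_i=sv_\circ(z_i^\top B_iz_i-\operatorname{tr}B_i),\qquad Y=\sum_{i\le n+1}Y_i .$$
The variables $Y_i/v_\circ$ have bounded moments of every order. So exceptional events contribute negligibly to the expectations below.

We first bound $\mathbb EY^2$. Let $Y_i^j$ be defined like $Y_i$, with $H^{ij}$ in place of $H^i$. Both $Y_i$ and $Y_i^j$ have mean zero in $z_i$, and $Y_i^j$ does not depend on $z_j$. Hence
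$$\mathbb E[Y_1Y_2]=\mathbb E[(Y_1-Y_1^2)(Y_2-Y_2^1)]\le cv_\circ^2\,\mathbb E\|D_{\eta_0}(H^1)-D_{\eta_0}(H^{12})\|_F^2 .$$
Here the superscripts on $Y_1^2$ and $Y_2^1$ are indices. Lemma E.2 shows that the right side is $\lessapprox v_\circ^4/\eta_0^2$. Since $nv_\circ^2\le2$, we obtain $\|Y\|_2\lessapprox1/\eta_0$.

Next, let $\phi$ be the standard normal distribution function, and let $G(H)=\phi((\Lambda_{\eta_1}(H)-x)/\eta_1)$. Exchangeability gives
$$\mathbb E[G(H)Y]=(n+1)\,\mathbb E[(G(H)-G(H^1))Y_1].$$
Expand $G(H)-G(H^1)$ to first order in $v_\circ$, using Lemma E.2 and (E.3), and integrate over $z_1$. By the definition of $B_1$, the result is
$$\frac{(n+1)v_\circ^2}{\eta_1}\,\mathbb E\Big[\phi'\Big(\frac{\Lambda_{\eta_1}(H^1)-x}{\eta_1}\Big)\operatorname{tr}\big(D_{\eta_1}(H^1)D_{\eta_0}(H^1)\big)\Big],$$
up to an error $\lessapprox nv_\circ^3\delta/\eta_1\le1$.

The two matrices in the trace are positive definite and share a top eigenvector. By (E.2), the trace is $\gtrapprox1$ w.o.p. Also $\phi'\ge1/5$ on $[-1,1]$. Since $|\mathbb E[G(H)Y]|\le\|Y\|_2\lessapprox1/\eta_0$, the result follows. ∎

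## G. The term $\mathbf I_n$: replacing the weights

Let $\phi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $x\in\mathbb R$ and $t\in\mathcal I$, define
$$\Psi_x(\mathbf u)=\mathbb E\prod_{s\in\mathcal S}\phi\Big(\frac{\Lambda_{\eta_1}(H_s(\mathbf u))-x}{\eta_1}\Big).$$
This quantity does not depend on the order of the list or on its zero entries.

**Lemma G.1.** *Uniformly in $x\in\mathbb R$ and $t\in\mathcal I$, we have $|\Psi_x(\mathbf v)-\Psi_x(\mathbf v_\circ)|\lessapprox n^{-0.02}$.*

*Proof.* Let $\mathbf u$ be balanced, and append an entry $v$ with $|v|\le3/\sqrt N$. The hypotheses of Lemma E.2 hold on an event of overwhelming probability that does not depend on $v$. On that event, expand the product to third order in $v$.

The linear coefficient is a combination of the variables $z^\top D_{\eta_1}(H_s(\mathbf u))z-1$. These have conditional mean zero and bounded moments, so the linear term contributes negligibly. By (E.3), there are numbers $a_2,a_3$, not depending on $v$, such that $|a_j|\lessapprox\delta^{j-1}/\eta_1$ and
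$$\big|\Psi_x(\mathbf u,v)-\Psi_x(\mathbf u)-a_2v^2-a_3v^3\big|\lessapprox v^4\delta^3/\eta_1+n^{-10}.\tag{G.1}$$

Let $V_1,\dots,V_n$ be i.i.d. Each equals $v_j$ with probability $1/n$ for $j=1,\dots,N$, and equals $0$ with the remaining probability. By (2.2) and (D.2),
$$\mathbb EV_1^2=v_\circ^2,\qquad n|\mathbb EV_1^3-v_\circ^3|\le CN^{-3/2},\qquad n(\mathbb EV_1^4+v_\circ^4)\le C/N .$$
Replace the entries of $\mathbf v_\circ$ by $V_1,\dots,V_n$, one at a time. At each replacement, the other $n-1$ entries form a balanced list w.o.p., by Bernstein's inequality. That list is independent of the new entry. So (G.1) gives
$$|\mathbb E\Psi_x(V_1,\dots,V_n)-\Psi_x(\mathbf v_\circ)|\lessapprox\frac{\delta^2}{N^{3/2}\eta_1}+\frac{\delta^3}{N\eta_1}\le2n^{-0.02}.$$

The list $\mathbf v$ contains only two distinct values. By Bernstein's inequality again, w.o.p. the list $(V_1,\dots,V_n)$ can be turned into $\mathbf v$, apart from zeros and order, by at most $L\sqrt N$ insertions and deletions. All intermediate lists are balanced. By (G.1), each operation changes $\Psi_x$ by an amount $\lessapprox\delta/(N\eta_1)$. The total change is $\lessapprox\delta/(\sqrt N\eta_1)\le n^{-0.05}$. ∎

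**Proposition G.2.** *With overwhelming probability, $\mathbf I_n\le cn^{-1/100}$. Also $\sup_t\mathbb P(T_n=t)\le cn^{-1/100}$.*

*Proof.* For $t\in\mathcal I$, put $\lambda(\mathbf u)=\max_{s\in\mathcal S}\lambda_1(H_s(\mathbf u))$. Choose $\bar\eta$ with $\eta_1\le\bar\eta\lessapprox\eta_1$ that bounds the first quantity in (E.1) for $\eta=\eta_1$. For balanced $\mathbf u$, up to negligible errors,
$$\mathbb P(\lambda(\mathbf u)\le x-\bar\eta)\le\Psi_x(\mathbf u)\le\mathbb P(\lambda(\mathbf u)\le x+\bar\eta).$$
Proposition F.1, applied to a cover of $[-3\bar\eta,3\bar\eta]$, gives
$$\mathbb P(|\lambda(\mathbf v_\circ)|\le2\bar\eta)\lessapprox n^{-1/75}.\tag{G.2}$$
Using $x=\pm\bar\eta$ and Lemma G.1, we conclude that
$$\sup_{t\in\mathcal I}\big|\mathbb P(\lambda(\mathbf v)\le0)-\mathbb P(\lambda(\mathbf v_\circ)\le0)\big|\lessapprox n^{-1/75}.\tag{G.3}$$

By (A.2), the first probability is $\mathbb P(T_n^*\le t|X')$. In the low case, the second is $\mathbb P(T_n\le t)$.

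In the high case, we must show that the lower end of the spectrum does not affect $T_n$. The model $-W_\circ$ has function
$$\frac m{1+m/\sqrt n}\le f_\circ(m)-\frac{2m^2}{\sqrt n}.$$
Evaluating at $m=q_\circ$ shows that its edge $\mathsf e(t_\circ)$ is at most $-2q_\circ^2/\sqrt n\le-n^{0.02}/2$. By Lemma B.1(b) and Proposition C.1, w.o.p. $\lambda_1(-W_\circ-t_-\Sigma^{-1})<0$. So on $\mathcal I$, the second probability in (G.3) differs negligibly from $\mathbb P(T_n\le t)$.

It remains to treat levels outside $\mathcal I$. There are three observations.

- If $r>n^{0.1}$, then $\mathsf e_\circ(t_-)\ge\bar L$, so $\mathbb P(T_n\le t_-)$ is negligible by Proposition C.1.
- If $r\le n^{0.1}$, then $T_n\ge|n^{-1/2}\sum_i(z_{i1}^2-1)|$, where the first coordinate corresponds to $\lambda_1(\Sigma)=1$. The Berry–Esseen theorem gives $\mathbb P(T_n\le t_-)\le cn^{-0.1}$.
- In the high case, $\mathsf e_\circ(t_+)\le-\bar L$, so $\mathbb P(T_n>t_+)$ is negligible.

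Monotonicity of distribution functions now extends (G.3) to all $t$. Since $\hat q$ satisfies Proposition D.1 w.o.p., the first assertion follows. The second follows from (G.2) and the same three observations. ∎

## H. The term $\mathbf{II}_n$ and completion of the proofs

**Proof of Theorem 2.1.** Condition on $X'$, and put $B=\lfloor(n-n')/N\rfloor\ge n/(4N)$. Order the second half of the sample and cut out $B$ disjoint blocks of length $N$. Evaluating the bootstrap statistic on these blocks gives $B$ i.i.d. draws from $\mathcal L(T_n^*|X')$.

The average of their empirical distribution function over all orderings is the distribution function of $\mathcal L(T_n^*|X)$. The Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) states that the uniform error $\mathcal D$ of an empirical distribution function based on $B$ draws satisfies $\mathbb P(\mathcal D>u)\le2e^{-2Bu^2}$. Hence $\mathbb E\exp(B\mathcal D^2)\le3$. Jensen's inequality gives $\mathbb E[\exp(B\,\mathbf{II}_n^2)|X']\le3$, and so
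$$\mathbb P\big(\mathbf{II}_n>2\sqrt{xN/n}\big)\le3e^{-x}.$$
By Lemma B.2 and Proposition D.1, w.o.p. $N\le C(r+n^{0.98})$. Combining this with Proposition G.2 proves the probability bound. Integrating over $x$ gives (1.1). ∎

**Proof of Corollary 3.1.** Apply Theorem 2.1 with $x=\log(e/\varepsilon_n)$, and call the resulting bound $\Delta$. Outside an event of probability at most $c\varepsilon_n$, the number $\hat t_{1-\alpha}$ lies between the quantiles of $T_n$ at levels $1-\alpha-\Delta$ and $1-\alpha+\Delta$. Levels outside $(0,1)$ impose no restriction. So the coverage error is at most $\Delta+c\varepsilon_n+\sup_t\mathbb P(T_n=t)$, and Proposition G.2 bounds the last term. ∎

## I. Proof of Theorem 2.2

Let $\vartheta=1/(2\sqrt n)$. For $\lambda\in\{1,1+\vartheta\}$ and an integer $j\ge\bar r$, put
$$\Sigma_\lambda=\operatorname{diag}\Big(\lambda,\ \frac{\bar r-1}jI_j\Big).$$
Both matrices have effective rank at most $\bar r$. The Kullback–Leibler divergence between the two sample distributions is $\frac n2(\vartheta-\log(1+\vartheta))\le1/16$. By Pinsker's inequality, their total variation distance is at most $1/4$. The two-point bound therefore shows that the minimax risk is at least
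$$\tfrac38\sup_t|F_{\Sigma_1}(t)-F_{\Sigma_{1+\vartheta}}(t)|.$$

We bound this distance by letting $j\to\infty$ with $n$ fixed. Write the data matrix as $[\sqrt\lambda\,g,\ Y]$, where $g\sim N(0,I_n)$. Then $YY^\top\to(\bar r-1)I_n$ in probability, and the lower block of $\Sigma_\lambda$ tends to zero in norm. Put $\gamma=(\bar r-1)/n$ and $S=\|g\|_2^2/n$. The polar decomposition of $Y$ shows that $\|\hat\Sigma-\Sigma_\lambda\|_{\rm op}$ converges in probability to the norm of
$$\begin{pmatrix}\lambda(S-1)&\sqrt{\lambda S\gamma}\\ \sqrt{\lambda S\gamma}&\gamma\end{pmatrix}\oplus\gamma I_{n-1}.$$
For $u>\gamma$, two determinant calculations show that this norm is at most $u$ exactly when
$$\Big(1-\frac u\lambda\Big)\Big(1+\frac\gamma u\Big)\ \le\ S\ \le\ \Big(1+\frac u\lambda\Big)\Big(1-\frac\gamma u\Big).\tag{I.1}$$
The norm equals $u$ only at the endpoints, which have probability zero. So $F_{\Sigma_\lambda}(\sqrt nu)$ converges to the probability of (I.1).

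Let $u$ be the positive root of $u^2-(\gamma+n^{-1/2})u-\gamma=0$. Then $u\ge\sqrt\gamma\vee n^{-1/2}\ge\sqrt{\bar r/(2n)}$, and
$$u-\gamma=\frac{u(1+n^{-1/2})}{1+u}\in\Big[\frac{u\wedge1}2,\ 2\Big].$$
At $\lambda=1$, the interval in (I.1) is $[1-2\gamma-n^{-1/2},\,1+n^{-1/2}]$. When $\lambda$ increases to $1+\vartheta$, the lower endpoint increases. The upper endpoint decreases by $(u-\gamma)\vartheta/(1+\vartheta)$, which is at most $n^{-1/2}$.

The piece removed at the upper end therefore lies in $[1,1+n^{-1/2}]$. On that interval, the density of $S\sim\chi_n^2/n$ is at least $\sqrt n/C$. Hence the two limiting probabilities differ by at least $(u\wedge1)/C$. Taking $j$ sufficiently large completes the proof. ∎
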